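\documentclass{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{bm}
\usepackage{mathtools}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\title[Determinants of multiple harmonic sums]{Determinants of multiple harmonic sums of arbitrary size at arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
 Hirose, Murahara, and Saito evaluated the determinant formed by the $2^w$ multiple harmonic sums of weight at most $w$ at consecutive integers.
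 We evaluate it at arbitrary positive integers, as a cancellation-free sum over Gelfand--Tsetlin patterns.
 It follows that a nontrivial linear combination of these sums has at most $2^w-1$ zeros, which is optimal.
 We also remove the restriction on the size: for an explicit enumeration of all indices, the first $M$ sums are linearly independent on any $M$ positive integers, for every $M$.
 For the enumeration of Hirose, Murahara, and Saito, we prove independence on any $M$ consecutive integers by finding the exact $2$-adic valuation of the determinant.
\end{abstract}
\maketitle

\section{Introduction}
By an \emph{index} we mean a tuple $\bm{k}=(k_1,\dots,k_r)$ of positive integers with $r\ge0$; its \emph{weight} is $k_1+\dots+k_r$.
The associated \emph{multiple harmonic sum} is the function of $n\in\Z_{\ge1}$ given by
\[
 \zeta_{<n}(\bm{k})=\sum_{1\le m_1<\dots<m_r<n}\frac{1}{m_1^{k_1}\dotsm m_r^{k_r}},\qquad\zeta_{<n}(\emptyset)=1.
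\]
As in \cite{HMS}, list all indices as $\bm{k}_0=\emptyset$, $\bm{k}_1=(1)$, $\bm{k}_2,\dotsc$, where for $i\ge1$ the index $\bm{k}_{2i}$ arises from $\bm{k}_i$ by adding $1$ to the last entry, and $\bm{k}_{2i+1}$ by appending a new entry $1$.
The indices of weight at most $w$ occupy the first $2^w$ places.
Let $\cX_M$ be the set of strictly increasing $M$-tuples of positive integers, and for $\bm{n}=(n_1,\dots,n_M)\in\cX_M$ put
\[
 Z(\bm{n})=\begin{vmatrix}\zeta_{<n_1}(\bm{k}_0)&\cdots&\zeta_{<n_1}(\bm{k}_{M-1})\\\vdots&\ddots&\vdots\\\zeta_{<n_M}(\bm{k}_0)&\cdots&\zeta_{<n_M}(\bm{k}_{M-1})\end{vmatrix}.
\]

Hirose, Murahara, and Saito \cite[Theorem~1.2]{HMS} found a product formula for $Z(\bm{n})$, which shows that it is nonzero, under two hypotheses: the points $n_i$ are consecutive, and $M$ is a power of $2$.
Our purpose is to dispense with these hypotheses.
Two pieces of notation are needed.

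First, for $\bm{x}\in\cX_l$ and $\bm{y}\in\cX_{l-1}$, we write $\bm{x}\succ\bm{y}$ if $x_i\le y_i<x_{i+1}$ for $1\le i<l$.
Up to a shift of the entries, a chain $\bm{n}\succ\bm{x}_1\succ\dots\succ\bm{x}_{M-1}$ is a Gelfand--Tsetlin pattern.
We set $(x)_m=x(x+1)\dotsm(x+m-1)$ and $(\bm{x})_m=\prod_i(x_i)_m$.

Second, a word $u$ in the letters $0,1$ can be cut uniquely, from the left, into blocks $1$, $00$, and $01$, with possibly a single $0$ left over at the end.
Let $\sigma(u)$ be the word obtained by replacing each block $00$ by $01$ and each block $01$ by $00$.
Acting on binary expansions, $\sigma$ is an involution of $\Z_{\ge0}$, and $\bm{k}_{\sigma(i)}$ has the same weight as $\bm{k}_i$.
We define $Z^\sigma(\bm{n})$ in the same way as $Z(\bm{n})$, with $\bm{k}_{\sigma(0)},\dots,\bm{k}_{\sigma(M-1)}$ in place of $\bm{k}_0,\dots,\bm{k}_{M-1}$.

\begin{ex}
 The values $\sigma(0),\dots,\sigma(15)$ are
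 \[
  0,\ 1,\ 2,\ 3,\ 5,\ 4,\ 6,\ 7,\ 10,\ 11,\ 8,\ 9,\ 13,\ 12,\ 14,\ 15,
 \]
 so the new enumeration begins with $\emptyset$, $(1)$, $(2)$, $(1,1)$, $(2,1)$, $(3)$, $(1,2)$, $(1,1,1)$, $(2,2)$.
\end{ex}

Writing $v_2$ for the $2$-adic valuation, we can state our result as follows:
\begin{thm}[Main Theorem]\label{thm:main}
 Let $M\ge1$ and $\bm{n}\in\cX_M$.
 \begin{enumerate}
  \item If $M=2^w$ with $w\ge1$, then
  \[
   Z(\bm{n})=c_w\sum_{\bm{n}\succ\bm{x}_1\succ\dots\succ\bm{x}_{M-1}}\ \prod_{j=0}^{w-1}\frac{1}{(\bm{x}_{2^j})_{2^j}},
  \]
  where $c_1=1$ and $c_w=-\prod_{j=0}^{w-1}\bigl(\prod_{p=0}^{2^j-1}p!\bigr)^{2^{w-j+1}-2}$ for $w\ge2$.
  \item For all $M$ and $\bm{n}$, the determinant $Z^\sigma(\bm{n})$ is nonzero, and its sign depends only on $M$.
  \item If $\bm{n}=(N+1,\dots,N+M)$ with $N\ge0$, then $Z(\bm{n})$ is nonzero, and
  \[
   v_2(Z(\bm{n}))=-\sum_{\substack{j\ge0\\2^j<M}}\ \sum_{x=N+1}^{N+M-2^j}v_2\bigl(2^j\lceil x/2^j\rceil\bigr).
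  \]
 \end{enumerate}
\end{thm}

\begin{rem}
 For $\bm{n}=(N+1,\dots,N+2^w)$, the sum in (1) has a single term, given by $\bm{x}_i=(N+1,\dots,N+2^w-i)$.
 Thus the determinant of \cite{HMS} equals
 \[
  c_w\prod_{j=0}^{w-1}\prod_{x=N+1}^{N+2^w-2^j}\frac{1}{(x)_{2^j}}.
 \]
\end{rem}

\begin{ex}
 We have $c_2=-1$, $c_3=-144$, and $c_4=-2^{44}3^{20}5^67^2$, in agreement with \cite[Example~1.4]{HMS}.
 Four chains start at $(1,2,3,5)$, and (1) gives
 \[
  Z(1,2,3,5)=-\Bigl(\frac1{72}+\frac1{96}+\frac1{192}+\frac1{192}\Bigr)=-\frac5{144}.
 \]
 As an instance of (3), the valuation of $Z(1,2,3,4,5)=5/(2^93^4)$ is $-(3+4+2)$.
\end{ex}

In terms of linear independence, Theorem~\ref{thm:main} reads as follows:
\begin{cor}\label{cor:independence}
 For every set $S$ of $M$ positive integers, the sequences
 \[
  (\zeta_{<n}(\bm{k}_{\sigma(i)}))_{n\in S}\qquad(0\le i<M)
 \]
 form a basis of $\Q^S$.
 The same holds with $\bm{k}_i$ in place of $\bm{k}_{\sigma(i)}$ if $M$ is a power of $2$ or if $S$ consists of consecutive integers.
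 In particular, a nontrivial real linear combination of the multiple harmonic sums of weight at most $w$ vanishes at no more than $2^w-1$ positive integers.
\end{cor}

The last bound is best possible, since any $2^w-1$ zeros can be prescribed by solving a homogeneous linear system.
The reordering in Theorem~\ref{thm:main}~(2) cannot be omitted either:

\begin{prop}\label{prop:sign}
 For every sufficiently large even $w$, there exists $M\in\{2^w+1,2^w+2,2^w+3\}$ such that $Z(N+1,\dots,N+M)$ takes both signs as $N$ ranges over $\Z_{\ge0}$.
\end{prop}

This is why (3) is proved arithmetically rather than by positivity.
We do not know whether $Z(\bm{n})$ can be exactly zero when $M$ is not a power of $2$ and the points are not consecutive.

The closest earlier result is that of \cite{HMS}, which we reprove along the way.
The independence of the infinite sequences $(\zeta_{<n}(\bm{k}))_{n\ge1}$ is older: Yamamoto observed that it follows from the independence of multiple polylogarithms (see \cite[Section~1]{HMS} for references).
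We take from \cite{HMS} the device of differentiating $m$ times and multiplying by $z^m(1-z)^m$, for $m=1,2,4,\dotsc$ in turn.
Related Rodrigues-type constructions give Pad\'e approximants to multiple polylogarithms; see Kawashima \cite{Kaw}.
In the proof of (2), the idea of carrying bounds for zeros from one interval to another by Cauchy-type integrals comes from the generalized Nikishin systems of Gonchar, Rakhmanov, and Sorokin \cite{GRS}.
Sorokin \cite{Sor} used such a system, attached to a binary tree, to study values of multiple polylogarithms.

\section{Proof of the main theorem}
All three parts of Theorem~\ref{thm:main} will be deduced from a single identity, Proposition~\ref{prop:reduction}.
Throughout, $\cP_m$ is the space of real polynomials in $z$ of degree less than $m$, and $[z^p]F$ is the coefficient of $z^p$ in $F$.

\subsection{Differences and interlacing}
For functions $f_1,\dots,f_l\colon\Z_{\ge1}\to\R$ and $\bm{x}\in\cX_l$, we put $D_{\bm{x}}(f_1,\dots,f_l)=\det(f_j(x_i))_{1\le i,j\le l}$; the empty determinant is $1$.
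Let $\Delta f(x)=f(x+1)-f(x)$ and $b_p(x)=(x)_p/p!$.

\begin{lem}\label{lem:interlace}
 Let $m\ge1$, $l\ge0$, $\bm{x}\in\cX_{m+l}$, and $\bm{f}=(f_1,\dots,f_l)$.
 Then we have
 \[
  D_{\bm{x}}(b_0,\dots,b_{m-1},\bm{f})=\sum_{\bm{x}\succ\bm{y}_1\succ\dots\succ\bm{y}_m}D_{\bm{y}_m}(\Delta^m\bm{f}).
 \]
\end{lem}

\begin{proof}
 For $m=1$, replace each row but the first by its difference with the row above, and expand along the first column.
 The remaining determinant has entries $\sum_{x_i\le y<x_{i+1}}\Delta f_j(y)$, so the formula follows from multilinearity in the rows.
 For $m\ge2$, first apply the case $m=1$.
 As $\Delta b_p$ and $b_{p-1}$ have the same leading term, column operations turn $\Delta b_1,\dots,\Delta b_{m-1}$ into $b_0,\dots,b_{m-2}$, and we conclude by induction.
\end{proof}

For $m\ge1$, $F\in\R[[z]]$, and $x\in\Z_{\ge1}$, we define
\[
 R_mF=\frac{z^m(1-z)^m}{(m-1)!}F^{(m)},\qquad C_mF(x)=[z^{x+m-1}]F,\qquad B_m(x)=\frac{(m-1)!}{(x)_m}.
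\]
Note that $C_m$ annihilates $\cP_m$.
For a tuple $\bm{x}$, we write $B_m(\bm{x})=\prod_iB_m(x_i)$.

\begin{lem}\label{lem:Delta}
 We have $\Delta^m(C_mF/B_m)=C_{2m}R_mF$.
\end{lem}

\begin{proof}
 Put $G=F^{(m)}/(m-1)!$.
 Then $C_mF(x)/B_m(x)=[z^{x-1}]G$, and the $m$-th difference of this function is $[z^{x+m-1}](1-z)^mG=[z^{x+2m-1}]R_mF$.
\end{proof}

\subsection{The action of \texorpdfstring{$R_m$}{Rm} on multiple polylogarithms}
Put $L_0=1$.
For $i\ge1$ and $\bm{k}_i=(k_1,\dots,k_r)$, let
\[
 L_i=\sum_{1\le m_1<\dots<m_r}\frac{z^{m_r}}{m_1^{k_1}\dotsm m_r^{k_r}}
\]
be the multiple polylogarithm.
Then $\Delta$ sends $x\mapsto\zeta_{<x}(\bm{k}_i)$ to $C_1L_i$.
With $\omega_0=1/z$ and $\omega_1=1/(1-z)$, we have $L_{2i+e}'=\omega_eL_i$ whenever $e\in\{0,1\}$ and $2i+e\ge1$.

For $P\in\cP_m$, we set $T_{m,0}P=R_m(P\log z)$ and $T_{m,1}P=R_m(-P\log(1-z))$.
For $0\le p<m$, the identity $(z^p\log z)^{(m)}=(-1)^{m-1-p}p!\,(m-1-p)!\,z^{p-m}$ gives
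\begin{equation}\label{eq:T}
 \begin{aligned}
  T_{m,0}\,z^p&=(-1)^{m-1-p}\binom{m-1}{p}^{-1}z^p(1-z)^m,\\
  T_{m,1}(1-z)^p&=(-1)^p\binom{m-1}{p}^{-1}z^m(1-z)^p.
 \end{aligned}
\end{equation}
In particular, both operators map $\cP_m$ to $\cP_{2m}$.
For $w\ge0$, put $\cV_{m,w}=\sum_{0\le i<2^w}\cP_mL_i$.

\begin{lem}\label{lem:R}
 Let $w\ge0$, $2^w\le i<2^{w+1}$, $e\in\{0,1\}$, and $P\in\cP_m$.
 Then we have
 \[
  R_m(PL_{2i+e})\equiv(T_{m,e}P)L_i\pmod{\cV_{2m,w}}.
 \]
 Moreover, $R_m\cV_{m,w+1}\subset\cV_{2m,w}$.
\end{lem}

\begin{proof}
 Let $\cR_j=z^{-j}(1-z)^{-j}\cP_{j+1}$.
 Differentiation, and multiplication by $\omega_0$ or $\omega_1$, map $\cR_j$ into $\cR_{j+1}$.
 Hence $\omega_e^{(j-1)}\in\cR_j$, and induction on $j\ge1$ gives
 \[
  L_{2i+e}^{(j)}\in\omega_e^{(j-1)}L_i+\sum_{0\le i'<2^w}\cR_jL_{i'}.
 \]
 Insert this into Leibniz's formula
 \[
  R_m(PL_{2i+e})=\frac{z^m(1-z)^m}{(m-1)!}\sum_{j=1}^m\binom mjP^{(m-j)}L_{2i+e}^{(j)}.
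 \]
 The terms $\omega_e^{(j-1)}L_i$ contribute $(T_{m,e}P)L_i$, by Leibniz's formula for $T_{m,e}P$.
 The other terms lie in $\cV_{2m,w}$, because $P^{(m-j)}\in\cP_j$ and $z^m(1-z)^m\cP_j\cR_j\subset\cP_{2m}$.
 The last assertion follows from the first, together with $R_m(PL_0)=0$ and $R_m(PL_1)=T_{m,1}P$.
\end{proof}

For $P\in\cP_m$, we write $H_mP=C_m(PL_1)$.
Since $L_1=\sum_{n\ge1}z^n/n$, we have
\begin{equation}\label{eq:H}
 H_mP(x)=\sum_{p=0}^{m-1}\frac{[z^p]P}{x+m-1-p}=\int_1^\infty P(t)\,t^{-x-m}\,dt.
\end{equation}
From now on, $m$ denotes a power of $2$.

\begin{defn}
 We define series $F_{m,i}$ for $i\ge1$ and polynomials $P_{m,a}\in\cP_m$ for $0\le a<m$ by $F_{1,i}=L_i$, $P_{1,0}=1$, and
 \[
  F_{2m,i}=R_mF_{m,i},\qquad P_{2m,a}=T_{m,0}P_{m,a},\qquad P_{2m,m+a}=T_{m,1}P_{m,a}.
 \]
 We also put $h_{m,a}=H_mP_{m,a}$.
\end{defn}

\begin{lem}\label{lem:h}
 For $0\le a<m$, we have $C_mF_{m,m+a}=h_{m,a}$.
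\end{lem}

\begin{proof}
 Write $m=2^w$, and for $0\le j\le w$ write $m+a=2^ji_j+a_j$ with $0\le a_j<2^j$.
 Then $2^{w-j}\le i_j<2^{w-j+1}$.
 For $j<w$, there is $e\in\{0,1\}$ with $i_j=2i_{j+1}+e$ and $a_{j+1}=2^je+a_j$.
 Lemma~\ref{lem:R} therefore shows, by induction on $j$, that
 \[
  F_{2^j,m+a}\equiv P_{2^j,a_j}L_{i_j}\pmod{\cV_{2^j,w-j}}.
 \]
 For $j=w$, this says that $F_{m,m+a}-P_{m,a}L_1\in\cP_m$.
\end{proof}

\subsection{Elimination of the sums of lower weight}
Put $\beta_m=\prod_{p=0}^{m-1}\binom{m-1}{p}$.

\begin{lem}\label{lem:gamma}
 The functions $h_{m,0}/B_m,\dots,h_{m,m-1}/B_m$ are linear combinations of $b_0,\dots,b_{m-1}$.
 The determinant $\gamma_m$ of the matrix of coefficients satisfies $\gamma_1=1$ and $\gamma_{2m}=(-1)^m\gamma_m^2/\beta_{2m}$.
\end{lem}

\begin{proof}
 By \eqref{eq:H} and the beta integral, for $0\le p<m$ we have
 \[
  \bigl(H_m(z-1)^p\bigr)(x)=\frac{p!}{(x+m-1-p)_{p+1}}=\binom{m-1}{p}^{-1}B_m(x)\,b_{m-1-p}(x).
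 \]
 This proves the first assertion.
 It also gives $\gamma_m=(-1)^{m(m-1)/2}\delta_m/\beta_m$, where $\delta_m$ is the determinant of $(P_{m,a})_a$ with respect to the basis $((z-1)^p)_p$, or equivalently $(z^p)_p$.

 By \eqref{eq:T}, we have $T_{m,0}=(1-z)^m\Lambda_0$ and $T_{m,1}=z^m\Lambda_1$, where $\Lambda_0$ and $\Lambda_1$ are endomorphisms of $\cP_m$, both of determinant $(-1)^{m(m-1)/2}/\beta_m$.
 The polynomials $z^p(1-z)^m$ $(0\le p<m)$, followed by $z^m,\dots,z^{2m-1}$, are unitriangular with respect to the monomials.
 Hence $\delta_{2m}=(\delta_m/\beta_m)^2=\gamma_m^2$, and the recursion follows.
\end{proof}

Solving the recursion, we find $|\gamma_{2^s}|=\prod_{j=0}^s\beta_{2^j}^{-2^{s-j}}$, and only $\gamma_2$ is negative.
Thus
\begin{equation}\label{eq:Gamma}
 \Gamma_w\coloneqq\prod_{j=0}^{w-1}\gamma_{2^j}=\pm\prod_{j=0}^{w-1}\beta_{2^j}^{1-2^{w-j}},
\end{equation}
with the minus sign exactly when $w\ge2$.

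\begin{prop}\label{prop:reduction}
 Let $w,K\ge0$, $d=2^w$, $a_1,\dots,a_K\in\{0,\dots,d-1\}$, and $\bm{n}\in\cX_{d+K}$.
 Then the determinant $\det(\zeta_{<n_i}(\bm{k}))$, where $\bm{k}$ runs through $\bm{k}_0,\dots,\bm{k}_{d-1},\bm{k}_{d+a_1},\dots,\bm{k}_{d+a_K}$ in this order, is equal to
 \[
  \Gamma_w\sum_{\bm{n}\succ\bm{x}_1\succ\dots\succ\bm{x}_d}D_{\bm{x}_d}(h_{d,a_1},\dots,h_{d,a_K})\prod_{j=0}^{w-1}B_{2^j}(\bm{x}_{2^j}).
 \]
\end{prop}

\begin{proof}
 For $m=1,2,4,\dots,d$, let $J_m$ be the sequence $(m,\dots,d-1,d+a_1,\dots,d+a_K)$, and put
 \[
  E_m(\bm{x})=D_{\bm{x}}\bigl((C_mF_{m,i})_{i\in J_m}\bigr)\qquad(\bm{x}\in\cX_{d+K-m}).
 \]
 By the case $m=1$ of Lemma~\ref{lem:interlace}, the given determinant is $\sum_{\bm{n}\succ\bm{x}_1}E_1(\bm{x}_1)$.
 If $m<d$, then the first $m$ columns of $E_m$ are $h_{m,0},\dots,h_{m,m-1}$ by Lemma~\ref{lem:h}.
 Lemmas~\ref{lem:gamma}, \ref{lem:interlace}, and \ref{lem:Delta} therefore give
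 \begin{align*}
  E_m(\bm{x}_m)&=\gamma_mB_m(\bm{x}_m)\,D_{\bm{x}_m}\bigl(b_0,\dots,b_{m-1},(C_mF_{m,i}/B_m)_{i\in J_{2m}}\bigr)\\
  &=\gamma_mB_m(\bm{x}_m)\sum_{\bm{x}_m\succ\bm{x}_{m+1}\succ\dots\succ\bm{x}_{2m}}E_{2m}(\bm{x}_{2m}).
 \end{align*}
 Finally, $E_d(\bm{x})=D_{\bm{x}}(h_{d,a_1},\dots,h_{d,a_K})$, again by Lemma~\ref{lem:h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
 Take $K=0$, so that $\bm{x}_d$ is the empty tuple.
 For $m=2^j$, the tuple $\bm{x}_m$ has $m(2^{w-j}-1)$ entries, so
 \[
  B_m(\bm{x}_m)=\frac{((m-1)!)^{m(2^{w-j}-1)}}{(\bm{x}_m)_m}.
 \]
 Since $((m-1)!)^m/\beta_m=\bigl(\prod_{p=0}^{m-1}p!\bigr)^2$, these numerators combine with \eqref{eq:Gamma} to give $c_w$.
\end{proof}

For consecutive points there is only one chain.
Thus, for $M=d+K$ with $d=2^w$ and $0\le K<d$, Proposition~\ref{prop:reduction} gives
\begin{multline}\label{eq:consecutive}
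 Z(N+1,\dots,N+M)\\
 =\Gamma_w\,D_{(N+1,\dots,N+K)}(h_{d,0},\dots,h_{d,K-1})\prod_{j=0}^{w-1}\prod_{x=N+1}^{N+M-2^j}B_{2^j}(x).
\end{multline}

\subsection{Chebyshev spaces of polynomials}
We shall use Andr\'eief's identity
\begin{equation}\label{eq:Andreief}
 \det\Bigl(\int_If_i(t)g_j(t)\,dt\Bigr)_{1\le i,j\le l}=\int_{\substack{t_1<\dots<t_l\\t_i\in I}}\det(f_j(t_i))\det(g_j(t_i))\,dt_1\dotsm dt_l,
\end{equation}
which holds whenever all $f_ig_j$ are integrable on the interval $I$.

By Rolle's theorem, a nontrivial combination of $l$ distinct real exponentials has fewer than $l$ real zeros.
Hence $\det(\exp(-\xi_i\eta_j))$ is nonzero for $\xi_1<\dots<\xi_l$ and $\eta_1<\dots<\eta_l$, and by continuity its sign depends only on $l$.
Applying \eqref{eq:Andreief} to $m!\,(\xi+\eta)^{-m-1}=\int_0^\infty t^m\exp(-\xi t)\exp(-\eta t)\,dt$, we obtain
\begin{equation}\label{eq:kernel}
 \det\bigl((\xi_i+\eta_j)^{-m-1}\bigr)>0\qquad(0<\xi_1<\dots<\xi_l,\ 0<\eta_1<\dots<\eta_l).
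\end{equation}

\begin{defn}
 A space of real polynomials with basis $u_1,\dots,u_l$ is \emph{Chebyshev} on an interval $I$ if $\det(u_j(t_i))\ne0$ for all $t_1<\dots<t_l$ in $I$.
\end{defn}

This determinant then has constant sign.
The spaces $0$ and $\cP_m$ are Chebyshev on every interval.
We set
\[
 I_0=(-\infty,0),\qquad I_1=(1,\infty),\qquad I_2=(0,1),\qquad T_{m,2}=-T_{m,0}-T_{m,1}.
\]

\begin{lem}\label{lem:integral}
 Let $e\in\{0,1,2\}$, $P\in\cP_m$, and $z\in\mathbb{C}\setminus\overline{I_e}$.
 Then we have
 \[
  (T_{m,e}P)(z)=mz^m(1-z)^m\int_{I_e}\frac{P(t)}{(t-z)^{m+1}}\,dt.
 \]
\end{lem}

\begin{proof}
 For $c>0$ and $0\le p<m$, we have
 \begin{equation}\label{eq:beta}
  m\int_0^\infty\frac{t^p}{(t+c)^{m+1}}\,dt=\binom{m-1}{p}^{-1}c^{p-m}.
 \end{equation}
 Comparison with \eqref{eq:T} proves the formula for $e=0$, $z>0$ and for $e=1$, $z<1$.
 Analytic continuation completes these two cases.
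 For nonreal $z$, the integral over $\R$ vanishes, since the integrand is $O(|t|^{-2})$ and has no pole in the half-plane not containing $z$.
 This proves the case $e=2$ for nonreal $z$, and hence for all $z\notin[0,1]$ by continuity.
\end{proof}

\begin{lem}\label{lem:transfer}
 Let $\{e,f,g\}=\{0,1,2\}$, and let $U,V\subset\cP_m$ be Chebyshev on $I_f$ and $I_g$ respectively.
 Then $T_{m,f}U+T_{m,g}V$ has dimension $\dim U+\dim V$ and is Chebyshev on $I_e$.
\end{lem}

\begin{proof}
 According as $e=0,1,2$, let $\phi(z)$ be $-z$, $z-1$, $z/(1-z)$, and let $\alpha(z)$ be $1$, $1$, $1-z$.
 Then $\phi$ maps $I_e$ monotonically onto $(0,\infty)$.
 After exchanging $(f,U)$ and $(g,V)$ if necessary, $-\phi$ maps $I_f$ monotonically onto $(0,1)$ and $I_g$ monotonically onto $(1,\infty)$.
 With $\eta=\phi(z)$ and $\xi=-\phi(t)$, we have $t-z=\pm\alpha(t)\alpha(z)(\xi+\eta)$, where the sign depends only on $e$.

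 Let $u_1,\dots,u_r$ and $u_{r+1},\dots,u_l$ be bases of $U$ and $V$.
 Put $\tilde u_j=T_{m,f}u_j$ for $j\le r$ and $\tilde u_j=T_{m,g}u_j$ for $j>r$.
 Substituting $t=t(\xi)$ in Lemma~\ref{lem:integral}, we obtain
 \[
  \tilde u_j(z)=\kappa(z)\int_0^\infty\frac{\mu(\xi)\psi_j(\xi)}{(\xi+\phi(z))^{m+1}}\,d\xi\qquad(z\in I_e).
 \]
 Here $\kappa$ has no zero on $I_e$, and $\mu$ is continuous and has no zero on $(0,1)\cup(1,\infty)$.
 The function $\psi_j$ equals $u_j(t(\xi))$ on $(0,1)$ if $j\le r$ and on $(1,\infty)$ if $j>r$, and it vanishes elsewhere.

 For $0<\xi_1<\dots<\xi_l$, all different from $1$, the determinant $\det(\mu(\xi_i)\psi_j(\xi_i))$ vanishes unless exactly $r$ of the $\xi_i$ are less than $1$.
 In that case it is block diagonal, and by the hypotheses on $U$ and $V$ it is nonzero and of constant sign.
 Now \eqref{eq:Andreief} and \eqref{eq:kernel} show that $\det(\tilde u_j(z_i))\ne0$ for distinct $z_1,\dots,z_l\in I_e$.
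\end{proof}

We now bring in $\sigma$.
Define a map $\tau$ on binary words by $\sigma(0u)=0\tau(u)$.
Then
\begin{equation}\label{eq:sigma}
 \sigma(0u)=0\tau(u),\quad\sigma(1u)=1\sigma(u),\quad\tau(0u)=1\sigma(u),\quad\tau(1u)=0\sigma(u).
\end{equation}
For $m=2^s$, we identify $0,\dots,m-1$ with the words of length $s$, allowing leading zeros, and denote the resulting permutations by $\sigma_m$ and $\tau_m$.
Thus $\sigma(m+a)=m+\sigma_m(a)$ for $0\le a<m$.
For $0\le K\le m$, consider the real spans
\[
 U_{m,K}=\langle P_{m,\sigma_m(a)}\mid0\le a<K\rangle,\qquad V_{m,K}=\langle P_{m,\tau_m(a)}\mid0\le a<K\rangle.
\]
Since $\gamma_m\ne0$, the $P_{m,a}$ form a basis of $\cP_m$, so both spaces have dimension $K$.

\begin{prop}\label{prop:Chebyshev}
 The space $U_{m,K}$ is Chebyshev on $I_1$ and on $I_2$, and the space $V_{m,K}$ is Chebyshev on $I_0$.
\end{prop}

\begin{proof}
 This is clear for $m=1$.
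 Assume it for $m$, and abbreviate $T_{m,e}$ to $T_e$.
 For $0\le K\le m$, the relations \eqref{eq:sigma} and $T_0+T_1+T_2=0$ give
 \begin{align*}
  U_{2m,K}&=T_0V_{m,K},&U_{2m,m+K}&=T_0\cP_m+T_1U_{m,K}=T_0\cP_m+T_2U_{m,K},\\
  V_{2m,K}&=T_1U_{m,K},&V_{2m,m+K}&=T_1\cP_m+T_0U_{m,K}=T_1\cP_m+T_2U_{m,K}.
 \end{align*}
 We apply Lemma~\ref{lem:transfer}.
 Taking one of the two spaces to be zero, we see that $U_{2m,K}$ is Chebyshev on $I_1$ and $I_2$, and that $V_{2m,K}$ is Chebyshev on $I_0$.
 The first expression for $U_{2m,m+K}$ shows that it is Chebyshev on $I_2$, and the second that it is Chebyshev on $I_1$.
 The second expression for $V_{2m,m+K}$ shows that it is Chebyshev on $I_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
 Write $M=d+K$ with $d=2^w$ and $0\le K<d$, and put $a_j=\sigma_d(j-1)$.
 Up to a fixed permutation of the first $d$ columns, $Z^\sigma(\bm{n})$ is the determinant in Proposition~\ref{prop:reduction}.
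 By \eqref{eq:H} and \eqref{eq:Andreief}, for $K\ge1$ and $\bm{x}\in\cX_K$ we have
 \[
  D_{\bm{x}}(h_{d,a_1},\dots,h_{d,a_K})=\int_{1<t_1<\dots<t_K}\det(P_{d,a_j}(t_i))\det(t_i^{-x_j-d})\,dt_1\dotsm dt_K.
 \]
 The first determinant in the integrand is nonzero and of constant sign by Proposition~\ref{prop:Chebyshev}.
 The second is a determinant of exponentials, so it is nonzero with a sign depending only on $K$.
 Hence all terms of the sum in Proposition~\ref{prop:reduction} are nonzero, and their common sign depends only on $M$; for $K=0$ this is obvious.
 The sum is nonempty, since $(x_1,\dots,x_l)\succ(x_1,\dots,x_{l-1})$ always holds.
\end{proof}

\subsection{Reduction modulo \texorpdfstring{$2$}{2}}
We work over the ring $\Z_{(2)}$ of rational numbers with odd denominator.
As $m$ is a power of $2$, all $\binom{m-1}{p}$ with $0\le p<m$ are odd.
In particular, $\Gamma_w$ is a unit by \eqref{eq:Gamma}.

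\begin{lem}\label{lem:mod2}
 We have $P_{m,a}\in\Z_{(2)}[z]$ and $P_{m,a}\equiv z^a(1-z)^{m-1-a}\pmod2$.
\end{lem}

\begin{proof}
 By \eqref{eq:T}, for $P\in\cP_m\cap\Z_{(2)}[z]$ the polynomials $T_{m,0}P$ and $T_{m,1}P$ lie in $\Z_{(2)}[z]$, and they are congruent modulo $2$ to $(1-z)^mP$ and $z^mP$ respectively.
 The lemma follows by induction.
\end{proof}

The next lemma adapts the classical argument of K\"ursch\'ak for the nonintegrality of harmonic sums.

\begin{lem}\label{lem:dominant}
 Let $x\ge1$ and $x^*=m\lceil x/m\rceil$, and let $p\in\{0,\dots,m-1\}$ be congruent to $x-1$ modulo $m$.
 Then $x^*B_m(x)$ is a unit of $\Z_{(2)}$, and
 \[
  x^*h_{m,a}(x)\in[z^p]P_{m,a}+2\Z_{(2)}.
 \]
\end{lem}

\begin{proof}
 Among $x,\dots,x+m-1$, the only multiple of $m$ is $x^*=x+m-1-p$.
 The others represent the nonzero classes modulo $m$.
 Their valuations are therefore those of $1,\dots,m-1$ in some order, and are all less than $v_2(x^*)$.
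 The assertions follow from the definition of $B_m$ and from \eqref{eq:H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(3)]
 Write $M=d+K$ with $d=2^w$ and $0\le K<d$.
 By \eqref{eq:consecutive} and Lemma~\ref{lem:dominant}, it suffices to show that the matrix $([z^p]P_{d,a})$ is invertible modulo $2$, where $0\le a<K$ and $p$ runs through the residues of $N,\dots,N+K-1$ modulo $d$.

 Suppose that it is not.
 By Lemma~\ref{lem:mod2}, the reductions of $P_{d,0},\dots,P_{d,K-1}$ are linearly independent over $\mathbb{F}_2$ and divisible by $(1-z)^{d-K}$.
 Hence there is a nonzero multiple $G\in\mathbb{F}_2[z]$ of $(1-z)^{d-K}$, of degree less than $d$, whose coefficients vanish at $K$ cyclically consecutive positions modulo $d$.
 Multiplying by a power of $z$ and reducing modulo $1-z^d$, we move these positions to $d-K,\dots,d-1$.
 Since $1-z^d=(1-z)^d$ in $\mathbb{F}_2[z]$, the result is still a nonzero multiple of $(1-z)^{d-K}$.
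 But its degree is less than $d-K$, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop:sign}}
In this section $m=2^s\ge4$ and $k\in\{0,1,2\}$.
We define $\Theta_m\colon\cP_m\to\cP_{2m}$ by
\[
 [z^p]\Theta_mQ=\binom{2m-1}{p}^{-1}[z^p]\bigl((1+z)^mQ(-z)\bigr)\qquad(0\le p<2m).
\]
We put $Q_{4,k}=\sum_{p=0}^3\binom pkz^p$, $Q_{2m,k}=\Theta_mQ_{m,k}$, and
\[
 g_{m,k}(x)=\int_0^1t^{x-1}(1-t)^mQ_{m,k}(t)\,dt=\sum_{p=0}^{m-1}B_{m+1}(x+p)\,[z^p]Q_{m,k}.
\]

\begin{lem}\label{lem:span}
 The functions $h_{2m,0},h_{2m,1},h_{2m,2}$ span the same space as $g_{m,0},g_{m,1},g_{m,2}$.
\end{lem}

\begin{proof}
 Let $W_m=\langle Q_{m,0},Q_{m,1},Q_{m,2}\rangle$.
 The polynomials
 \[
  P_{4,0}=-(1+z)(1-z)^2,\qquad P_{4,1}=z(1-z)^2,\qquad P_{4,2}=-z^2(1-z)
 \]
 span $\{P\in\cP_4\mid P(1)=0\}$, while $W_4$ consists of the $Q\in\cP_4$ with $\sum_p(-1)^p\binom3p[z^p]Q=0$.
 By \eqref{eq:T}, the equality
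 \[
  \langle P_{2m,0},P_{2m,1},P_{2m,2}\rangle=(1-z)^mW_m
 \]
 therefore holds for $m=4$.
 It follows for all $m$ from $T_{2m,0}((1-z)^mQ)=-(1-z)^{2m}\Theta_mQ$.

 For $Q\in\cP_m$, let $Q^*=z^{m-1}Q(1/z)$.
 The space $W_4$ is stable under this reversal, and $(\Theta_mQ)^*=-\Theta_m(Q^*)$, where the left-hand side is reversed in $\cP_{2m}$.
 Thus every $W_m$ is stable under reversal.
 It remains to substitute $1/t$ for $t$ in \eqref{eq:H}, which gives
 \[
  H_{2m}((1-z)^mQ)(x)=\int_0^1t^{x-1}(1-t)^mQ^*(t)\,dt.\qedhere
 \]
\end{proof}

The lowest term of $Q_{m,k}$ is $\lambda_{m,k}z^k$, where $\lambda_{4,k}=1$ and $\lambda_{2m,k}=(-1)^k\binom{2m-1}{k}^{-1}\lambda_{m,k}$.
In particular,
\begin{equation}\label{eq:lambda}
 0<\lambda_{m,2}\le|\lambda_{m,1}|\le\lambda_{m,0}=1.
\end{equation}

\begin{lem}\label{lem:asymptotics}
 As $s\to\infty$, we have
 \begin{enumerate}
  \item $Q_{m,k}(1)=O(1)$ and $Q_{m,2}(1)=6(-1)^s+o(1)$;
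  \item $g_{m,k}(x)=\lambda_{m,k}(x+k-1)!\,m^{-x-k}(1+o(1))$ for $x=1,2,3$.
 \end{enumerate}
\end{lem}

\begin{proof}
 (1) Write $q_p=[z^p]Q_{m,k}$.
 Vandermonde's identity gives $\sum_{j=0}^{m-1}\binom{m}{p-j}\le\binom{2m-1}{p}$, so $\Theta_m$ does not increase the largest absolute value of a coefficient.
 Thus $|q_p|\le3$.
 Using \eqref{eq:beta} twice, we obtain
 \[
  Q_{2m,k}(1)=2m\int_0^\infty\frac{Q_{m,k}(-t)}{(1+t)^{m+1}}\,dt=2\sum_{p=0}^{m-1}\frac{(-1)^pq_p}{\binom{m-1}{p}}=2(q_0-q_{m-1})+O(1/m).
 \]
 For $k=2$, we have $q_0=0$ and $q_{m-1}=3(-1)^s$, since each $\Theta_m$ negates the top coefficient.

 (2) We first prove by induction that
 \begin{equation}\label{eq:bound1}
  \bigl|[z^p]Q_{m,k}\bigr|\le|\lambda_{m,k}|\,3^{p-k}\binom{m-1-k}{p-k}\qquad(k\le p<m).
 \end{equation}
 This holds for $m=4$ by inspection.
 If it holds for $m$, then Vandermonde's identity gives, for $k\le p<2m$ and $p'=\min\{p,m-1\}$,
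 \begin{equation}\label{eq:bound2}
  \bigl|[z^p]Q_{2m,k}\bigr|\le|\lambda_{m,k}|\,3^{p'-k}\frac{\binom{2m-1-k}{p-k}}{\binom{2m-1}{p}}=|\lambda_{2m,k}|\,3^{p'-k}\binom pk.
 \end{equation}
 If $p\le2m-1-k$, then $\binom pk\le\binom{2m-1-k}{p-k}$.
 Otherwise $p\ge2m-2$, and $\binom pk\le\binom{2m-1}{2}\le3^{m-1}\le3^{p-p'}$.
 In both cases \eqref{eq:bound1} follows for $2m$.

 By \eqref{eq:bound2}, we have $|q_p/\lambda_{m,k}|\le3^p\binom pk$ for $m\ge8$.
 For $x\le3$ and $k\le p<m$, we also have
 \[
  \frac{B_{m+1}(x+p)}{B_{m+1}(x+k)}=\prod_{i=k}^{p-1}\frac{x+i}{x+i+m+1}\le\prod_{i=k}^{p-1}\frac{i+3}{i+p+5}=\frac{\binom{p+k+4}{k+2}}{\binom{2p+4}{p+2}}.
 \]
 The right-hand side is $O((p+1)^54^{-p})$, and the left-hand side tends to $0$ as $m\to\infty$ for each fixed $p>k$.
 Dominated convergence now gives $g_{m,k}(x)=\lambda_{m,k}B_{m+1}(x+k)(1+o(1))$, and $B_{m+1}(x+k)\sim(x+k-1)!\,m^{-x-k}$.
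\end{proof}

We also need Fekete's lemma \cite[p.~59]{Kar}, which states the following for a real matrix with $l$ columns and at least $l$ rows.
If all minors of order $l-1$ from the first $l-1$ columns are positive, and all minors of order $l$ from consecutive rows are positive, then all minors of order $l$ are positive.

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
 Put $s=w-1$ and $d=2m=2^w$, so that $s$ is odd, and let $\bm{g}=(g_{m,0},g_{m,1},g_{m,2})$.
 The matrix $((x+k-1)!)_{1\le x\le3,\,0\le k\le2}$ has determinant $4$, and its leading minor of order $2$ is $1$.
 Hence Lemma~\ref{lem:asymptotics}~(2) gives
 \[
  D_{(1,2,3)}(\bm{g})=\lambda_{m,1}\lambda_{m,2}\,m^{-9}(4+o(1)).
 \]
 For fixed $m$, the ratio $g_{m,k}(x)/B_{m+1}(x)$ tends to $Q_{m,k}(1)$ as $x\to\infty$.
 Expanding along the last row and using Lemma~\ref{lem:asymptotics} and \eqref{eq:lambda}, we obtain
 \begin{align*}
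  \lim_{x\to\infty}\frac{D_{(1,2,x)}(\bm{g})}{B_{m+1}(x)}
  &=Q_{m,2}(1)\lambda_{m,1}m^{-4}(1+o(1))+O(\lambda_{m,2}m^{-5})\\
  &=\lambda_{m,1}m^{-4}(-6+o(1)).
 \end{align*}
 Since $\lambda_{m,2}>0$, the determinant $D_{\bm{x}}(\bm{g})$ takes both signs on $\cX_3$ when $w$ is large.
 By Lemma~\ref{lem:span}, so does $D_{\bm{x}}(h_{d,0},h_{d,1},h_{d,2})$.

 Suppose that for each $K\in\{1,2,3\}$ the sign of $Z(N+1,\dots,N+d+K)$, which is nonzero by Theorem~\ref{thm:main}~(3), is independent of $N$.
 By \eqref{eq:consecutive}, we can then multiply $h_{d,0},h_{d,1},h_{d,2}$ by signs so that $D_{(N+1,\dots,N+K)}(h_{d,0},\dots,h_{d,K-1})>0$ for all $N\ge0$ and $K\in\{1,2,3\}$.
 Fekete's lemma, applied with $l=2$ and then with $l=3$, shows that $D_{\bm{x}}(h_{d,0},h_{d,1},h_{d,2})$ has constant sign on $\cX_3$.
 This is a contradiction.
\end{proof}

\end{document}
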